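\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fQ}{\mathfrak{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{pb}{Problem}
\numberwithin{equation}{section}

\title{Brittleness of Bayesian Inference\\ from a Single Distribution Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Main Brittleness Theorem of
Owhadi, Scovel and Sullivan, according to which priors with a prescribed
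marginal can have posterior values arbitrarily close to the supremum of the
quantity of interest. The required prior is written down through one
distribution function on the interval $[0,2)$, and a two-term estimate
finishes the proof. Measurable selection, universal measurability and
reduction theorems are not used, and the spaces and maps are as general as in
the original. The quantity of interest need only be bounded below. We show
that the statement is false if it is only bounded above, and the same proof
gives a corrected statement for that case.
\end{abstract}

\section{Introduction}

A prior on a large space is rarely specified in full, and Bayesian sensitivity
analysis asks how far the unspecified part can move the posterior. Owhadi,
Scovel and Sullivan \cite[Thm.~4.13]{OSS} showed that, when only a marginal of
the prior is constrained, mild conditions allow the posterior value to be moved
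to the very end of the range of the quantity of interest. Their theorem is
surveyed in \cite{OSSreview} and made quantitative in \cite{OS}; its
statistical interpretation is disputed in \cite{WH}. Our concern is its proof.
This paper
\begin{enumerate}
\item proves the theorem from basic properties of outer measure and of
distribution functions on the line; and
\item identifies a boundedness condition that the original argument needs,
and shows what can be proved without it.
\end{enumerate}

The statistical mechanism is already visible with two alternatives.

\begin{pb}\label{pb:alarm}
A machine is faulty with probability $0.01$. An alarm sounds with probability
$1/2$ if it is faulty, and with an unspecified probability $t\in(0,1]$ if it is
not. The alarm sounds. How large can the posterior probability of a fault be?
\end{pb}

Bayes' rule gives $0.005/(0.005+0.99\,t)$, which tends to $1$ as
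$t\downarrow0$. A fixed contribution, however small, outweighs one that can be
made to vanish.

\subsection{The General Question}

In general the unknown is a point $\mu$ of a space $\cA$, and what is
prescribed is the law $\Q$ of a feature $\Psi(\mu)$. A prior may distribute its
mass freely inside each level set of $\Psi$. To imitate Problem~\ref{pb:alarm},
it should use a favorable point in every level set that has one, and a point of
very small likelihood in all the others. The difficulty is to turn these
uncountably many choices into a probability measure.

In \cite{OSS} this is done by a general calculus. The measurable selection
theory of Aumann and Sainte-Beuve yields nearly optimal, universally measurable
sections of $\Psi$ (Lemmas~9.1 and~3.10 there). These are combined with rules
for integrating universally measurable functions (Section~9.1) to give a
reduction theorem for prior values (Theorem~3.11), then one for posterior
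values (Theorem~4.11), and finally brittleness.

\subsection{A Prior from a Distribution Function}

We make no choice inside the level sets. Instead we list the acceptable points
of $\cA$ as $g(t)$, $0\le t<2$, with the favorable ones first, and give to the
initial segment $[0,t)$ all the mass of the level sets that it has visited:
\begin{equation}\label{eq:idea}
\nu[0,t):=\Q^*\bigl(\{\Psi(g(s))\mid 0\le s<t\}\bigr).
\end{equation}
Here $\Q^*$ is outer measure, so the set on the right does not have to be shown
measurable. Formula \eqref{eq:idea} is a distribution function, and the image
of $\nu$ under $g$ is the prior that we want.

The ingredients have a history. Listing an analytic set by a one-sidedly
continuous function goes back to Sierpi\'nski \cite{Sierpinski}. Giving priority
to the first visit is the idea behind the Jankov--von Neumann selection theorem
\cite[Thm.~18.1]{Kechris}; formula \eqref{eq:idea} produces the law of that
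visit without constructing the selection. Taking increments of a set function
along a chain is the greedy construction of Edmonds \cite{Edmonds} and Shapley
\cite{Shapley}. Finally, like \cite{OSS}, we compare a ratio with $\lambda$ by
the standard linearization of robust Bayesian analysis \cite{WLW}. We have not
found the resulting proof in the literature.

\subsection{Structure of the Paper and Main Results}

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:prior} states the
lemma that \eqref{eq:idea} proves. Section~\ref{sec:post} contains the
brittleness theorem, Theorem~\ref{thm:main}, and the counterexample for
unbounded quantities. Section~\ref{sec:local} treats local misspecification.
The proofs are in Section~\ref{sec:proofs}, that of the main theorem being
Subsections~\ref{pf:chain} and~\ref{pf:main}. The one classical fact about
Polish spaces that it uses is proved in the Appendix.

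\section{General Set-Up}\label{sec:setup}

\subsection{Notation and Conventions}

We write $\cM(Y)$ for the Borel probability measures on a space $Y$, and $f\nu$
for the image of a measure $\nu$ under a Borel map $f$. Also
$\N=\{0,1,\dots\}$, $x^-=\max(-x,0)$ and $\inf\varnothing=+\infty$. For $Y$
metrizable, $\Q\in\cM(Y)$ and any $E\subseteq Y$, let
\[
\Q^*(E):=\inf\{\Q(H)\mid H\supseteq E,\ H\text{ Borel}\}.
\]
This agrees with the completion of $\Q$ wherever the latter is defined. We use
the following textbook facts (see e.g.\ \cite[Chs.~1 and~7]{Bogachev}).
\begin{enumerate}
\item[(M1)] If $E_k\uparrow E$, then $\Q^*(E_k)\uparrow\Q^*(E)$.
\item[(M2)] If $V$ is Borel, then $\Q^*(E)=\Q^*(V\cap E)+\Q^*(V^c\cap E)$.
\item[(M3)] If $H$ is Borel, then
$\Q(H)=\inf\{\Q(V)\mid V\supseteq H,\ V\text{ open}\}$.
\item[(M4)] If $F\colon[0,m]\to\R$ is non-decreasing and left-continuous with
$F(0)=0$, then there is a unique Borel measure $\nu$ on $[0,m)$ with
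$\nu[0,t)=F(t)$ for all $t$.
\end{enumerate}

\subsection{Priors, Data and Posterior Values}

The setting is that of \cite{OSS}. The space $\cA$ is Suslin, that is, a
Hausdorff continuous image of a Polish space. The space $\cQ$ is separable and
metrizable, and $\Psi\colon\cA\to\cQ$ is Borel. A set
$\fQ\subseteq\cM(\cQ)$ of marginals determines the set of priors
\[
\Psi^{-1}\fQ:=\{\pi\in\cM(\cA)\mid\Psi\pi\in\fQ\}.
\]
The quantity of interest $\Phi\colon\cA\to\R$ is Borel and semibounded (bounded
on at least one side), and $\cU(\cA):=\sup_{\cA}\Phi$.

Under $\mu\in\cA$ the data have a law $\mathbb{D}(\mu)$, depending measurably
on $\mu$, and they are observed to lie in a set $B$. All that matters below is
that the likelihood
\[
L(\mu):=\mathbb{D}(\mu)[B]
\]
is a Borel function from $\cA$ to $[0,1]$. The \emph{posterior value} of a
prior $\pi$ with $\E_\pi[L]>0$ is $\E_\pi[\Phi L]/\E_\pi[L]$. For a set $\Pi$
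of priors, $\cU(\Pi|B)$ is the supremum of the posterior values of those
$\pi\in\Pi$ with $\E_\pi[L]>0$. Clearly $\cU(\Pi|B)\le\cU(\cA)$.

\section{Optimal Bounds on Prior Probabilities}\label{sec:prior}

If $\Psi\pi=\Q$ and $S\subseteq\cA$ is Borel, then
$\pi(S)\le\pi(\Psi^{-1}H)=\Q(H)$ for every Borel $H\supseteq\Psi(S)$. Hence
\begin{equation}\label{eq:upper}
\pi(S)\le\Q^*(\Psi(S)).
\end{equation}
For nested sets, one prior attains all these bounds at once.

\begin{lem}\label{lem:chain}
Let $\Q\in\cM(\cQ)$, and let $S_1\subseteq\dots\subseteq S_m$ be non-empty
Borel subsets of $\cA$ with $\Q^*(\Psi(S_m))=1$. Then there is
$\pi\in\cM(\cA)$ such that
\[
\Psi\pi=\Q\qquad\text{and}\qquad
\pi(S_k)=\Q^*(\Psi(S_k))\quad\text{for }k=1,\dots,m.
\]
\end{lem}

\begin{rmk}
The main theorem needs only $m=2$. The case $m=1$ is the classical existence of
a preimage measure, which is usually derived from a selection theorem; see
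\cite{Lubin}. The right side of \eqref{eq:upper} is Dempster's upper
probability \cite{Dempster}, used for robust Bayesian inference in
\cite{Wasserman}, and its relation to the laws of measurable selections is
studied in \cite{CM,MCG}. Thus the statement is of a familiar kind, and what we
contribute is its direct proof by \eqref{eq:idea}. None of these results is
used.
\end{rmk}

\section{Optimal Bounds on the Posterior Value}\label{sec:post}

\begin{thm}[Main Brittleness Theorem]\label{thm:main}
Let $\Phi$ be bounded below. Suppose that for each real $\lambda<\cU(\cA)$ some
$\Q\in\fQ$ satisfies
\begin{gather}
\inf_{\mu\in\Psi^{-1}(q)}L(\mu)=0\quad\text{for $\Q$-almost every }q,
\label{eq:H1}\\
\Q^*\bigl(\Psi\{L>0,\ \Phi>\lambda\}\bigr)>0.\label{eq:H2}
\end{gather}
Then
\[
\cU(\Psi^{-1}\fQ|B)=\cU(\cA).
\]
More precisely, for any single pair $(\lambda,\Q)$ satisfying \eqref{eq:H1} and
\eqref{eq:H2}, some prior with marginal $\Q$ has posterior value greater than
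$\lambda$.

Both assertions hold for every semibounded $\Phi$ if \eqref{eq:H1} is
replaced by
\begin{equation}\label{eq:H1w}
\inf_{\mu\in\Psi^{-1}(q)}\bigl(1+\Phi(\mu)^-\bigr)L(\mu)=0
\quad\text{for $\Q$-almost every }q.
\end{equation}
\end{thm}

\begin{rmk}
Conditions \eqref{eq:H1} and \eqref{eq:H2} are the two hypotheses of
\cite[Thm.~4.13]{OSS}, with $\lambda=\cU(\cA)-\delta$. There they are written,
using the completion of $\Q$, as
\[
\E_{q\sim\Q}\Bigl[\inf_{\mu\in\Psi^{-1}(q)}L(\mu)\Bigr]=0,
\qquad
\mathbb{P}_{q\sim\Q}\Bigl[\sup_{\mu\in\Psi^{-1}(q),\,L(\mu)>0}\Phi(\mu)
>\lambda\Bigr]>0 .
\]
The integrand on the left is non-negative, and the event on the right is
exactly the set in \eqref{eq:H2}. The further assumption of \cite{OSS} that
each $\Q$ has its support in $\Psi(\cA)$ is not needed.
\end{rmk}

The standing assumption in \cite{OSS} is only that $\Phi$ is semibounded. For
$\Phi$ unbounded below, however, \eqref{eq:H1} and \eqref{eq:H2} do not imply
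the conclusion, so some change such as \eqref{eq:H1w} is unavoidable.

\begin{eg}\label{eg:counter}
Let $\cA\subset\cM(\R)$ be the countable set consisting of
\[
\mu_0:=\delta_{-1}\qquad\text{and}\qquad
\mu_k:=\tfrac1k\,\delta_0+\bigl(1-\tfrac1k\bigr)\delta_{-k},\quad k\ge1 .
\]
Let $\Phi$ be the mean, and observe one sample in $B=(-\frac12,\frac12)$. Then
$L(\mu_0)=0$, while $L(\mu_k)=1/k$ and $\Phi(\mu_k)=1-k$ for $k\ge1$. In
particular $\cU(\cA)=0$. Let $\Psi$ be $0$ on $\{\mu_0,\mu_1\}$ and $1$
elsewhere, and let $\fQ=\{\Q\}$ with $\Q$ uniform on $\cQ=\{0,1\}$.

The infimum of $L$ is $0$ on both level sets, and $\mu_1$ gives \eqref{eq:H2}
for every $\lambda<0$. But $\Phi L=0$ on the first level set, whereas
$\Phi L\le-\frac12$ and $0<L\le\frac12$ on the second. Every admissible prior
therefore has $\E_\pi[\Phi L]\le-\frac14$ and $0<\E_\pi[L]\le\frac34$, so that
\[
\cU(\Psi^{-1}\fQ|B)\le-\tfrac13<\cU(\cA).
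\]
\end{eg}

\begin{rmk}
The step of \cite[Sec.~8.8]{OSS} that fails in this example is the passage from
\eqref{eq:H1} to
\begin{equation}\label{eq:theta}
\sup_{\mu\in\Psi^{-1}(q)}(\Phi(\mu)-\lambda)L(\mu)\ge0
\quad\text{for $\Q$-almost every }q .
\end{equation}
Our proof uses \eqref{eq:H1} or \eqref{eq:H1w} only to obtain
\eqref{eq:theta}, so it covers every case in which the original argument is
valid. Note also that \eqref{eq:H1w} holds whenever the infimum in
\eqref{eq:H1} is attained. Moreover, for any Borel $\Phi$, conditions
\eqref{eq:H1} and \eqref{eq:H2} imply that the posterior \emph{probability} of
$\{\Phi>\lambda\}$ can be brought arbitrarily close to $1$: apply
Theorem~\ref{thm:main} to the indicator of that set.
\end{rmk}

\begin{rmk}
The variant \cite[Thm.~6.1]{OSS} is also contained in Theorem~\ref{thm:main},
with the same proviso for $\Phi$ unbounded below. Its hypotheses give
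\eqref{eq:H1} and a measurable section $\psi$ of $\Psi$ with $L\circ\psi>0$.
The set in \eqref{eq:H2} then contains $\{\Phi\circ\psi>\lambda\}$, so
\eqref{eq:H2} holds for all $\lambda$ below the $\Q$-essential supremum of
$\Phi\circ\psi$.
\end{rmk}

\section{Brittleness under Local Misspecification}\label{sec:local}

The other principal result of \cite{OSS} concerns small perturbations of a
model, and it does not even require Lemma~\ref{lem:chain}. Let $\cX$ be a
complete separable metric space, give $\cM(\cX)$ the weak topology, and let
$\Phi\colon\cM(\cX)\to\R$ be Borel and semibounded. Fix a model class
$\cA_0\subseteq\cM(\cX)$ and a set of priors $\Pi_0\subseteq\cM(\cA_0)$. Let
$\Pi_\alpha$ consist of the laws of $\mu'$, where $(\mu,\mu')$ is a random pair
of measures at Prokhorov distance less than $\alpha$ and the law of $\mu$ is in
$\Pi_0$. We observe $n$ independent samples in balls $B_1,\dots,B_n$, so that
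$B=\prod_iB_i$ and $L(\mu)=\prod_i\mu(B_i)$.

\begin{thm}[{cf.\ \cite[Thm.~6.9]{OSS}}]\label{thm:local}
Let $0<\alpha<1$, and suppose that $L(\mu)>0$ and $\mu(B_1)<\alpha$ for all
$\mu\in\cA_0$. Then
\[
\cU(\Pi_\alpha|B)\ge\sup_{\pi_0\in\Pi_0}\operatorname{ess\,sup}_{\pi_0}\Phi .
\]
The same holds with total variation distance in place of Prokhorov distance.
\end{thm}

The perturbation in the proof is the one used in \cite{OSS}. We only observe
that its posterior value can be computed directly.

\section{Conclusions}

Brittleness rests on two properties of the function $(\Phi-\lambda)L$: it is
positive somewhere on a non-negligible family of level sets, and it can be made
almost non-negative on almost all of them. Two of its superlevel sets and one
distribution function turn these properties into a prior. The reduction
calculus of \cite{OSS} remains useful for computing optimal bounds that lie
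strictly inside the range of $\Phi$, but it is not needed to show that the
extremes are approached.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:chain}}\label{pf:chain}

\paragraph{Listing the points.}
Let $h\colon Z\to\cA$ be a continuous surjection with $Z$ Polish, and let
$\overline{\cQ}$ be a metric completion of $\cQ$. For each $k$, the set
\[
\{(z,q)\in Z\times\overline{\cQ}\mid h(z)\in S_k,\ \Psi(h(z))=q\}
\]
is non-empty, and it is Borel because $\overline{\cQ}$ is separable. By
Lemma~\ref{lem:baire} it is the range of a continuous map $(u,v)$ on $\N^\N$.
So $g_k:=h\circ u$ has range $S_k$, and both $g_k$ and $\Psi\circ g_k=v$ are
continuous.

Identify $\N^\N$ with $[k-1,k)$ through the binary expansion
\[
(n_0,n_1,\dots)\longleftrightarrow(k-1)+0.1^{n_0}0\,1^{n_1}0\cdots,
\]
where $1^n$ is a run of $n$ ones. The basic open sets, which fix finitely many
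initial terms, become dyadic intervals $[a,b)$. Placing the $g_k$ side by side,
we obtain a Borel map $g\colon[0,m)\to\cA$ with $g[0,k)=S_k$ for each $k$.
Moreover, with $f:=\Psi\circ g$, the set $f^{-1}(V)$ is a countable union of
intervals $[a,b)$ for every open $V\subseteq\cQ$.

\paragraph{The prior.}
For Borel $C\subseteq\cQ$, (M1) and (M4) give a measure $\nu_C$ on $[0,m)$ with
\[
\nu_C[0,t)=\Q^*\bigl(C\cap f[0,t)\bigr),\qquad0\le t\le m .
\]
Put $\nu:=\nu_{\cQ}$ and $\pi:=g\nu$. Their total mass is
$\Q^*(\Psi(S_m))=1$, and
\begin{equation}\label{eq:lower}
\pi(S_k)\ge\nu[0,k)=\Q^*(\Psi(S_k)).
\end{equation}

\paragraph{Its marginal.}
Let $V\subseteq\cQ$ be open. By (M2), $\nu=\nu_V+\nu_{V^c}$. If
$f[a,b)\subseteq V$, then $V^c\cap f[0,a)=V^c\cap f[0,b)$, so
$\nu_{V^c}[a,b)=0$. Hence $\nu_{V^c}$ vanishes on $f^{-1}(V)$, and
\[
(\Psi\pi)(V)=\nu(f^{-1}(V))=\nu_V(f^{-1}(V))\le\nu_V[0,m)\le\Q(V).
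\]
By (M3), $\Psi\pi\le\Q$ on all Borel sets. Both are probability measures, so
they are equal. Finally, \eqref{eq:upper} turns \eqref{eq:lower} into an
equality. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

It suffices to prove the assertion about a single pair $(\lambda,\Q)$ and then
let $\lambda\uparrow\cU(\cA)$. For $\Phi$ bounded below, \eqref{eq:H1} implies
\eqref{eq:H1w}, so assume \eqref{eq:H2} and \eqref{eq:H1w}. Put
$w:=(\Phi-\lambda)L$. Since $w\ge-(1+|\lambda|)(1+\Phi^-)L$, we have
\eqref{eq:theta}.

The set in \eqref{eq:H2} is $\Psi\{w>0\}$, so by (M1) there is $c>0$ with
$p:=\Q^*(\Psi\{w>c\})>0$. By \eqref{eq:theta}, $\Q^*(\Psi\{w>-cp\})=1$.
Lemma~\ref{lem:chain}, applied to $\{w>c\}\subseteq\{w>-cp\}$, gives a prior
$\pi$ with marginal $\Q$ under which these two sets have probabilities $p$
and $1$. Therefore
\[
\E_\pi[\Phi L]-\lambda\,\E_\pi[L]=\E_\pi[w]\ge cp-cp(1-p)=cp^2>0 .
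\]
In particular $L$ is not $\pi$-almost surely zero. Dividing by $\E_\pi[L]$
shows that the posterior value of $\pi$ exceeds $\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:local}}

Take $\pi_0\in\Pi_0$ and $\lambda\in\R$ with $\pi_0\{\Phi>\lambda\}>0$. For
$\mu\in\cA_0$, let $T\mu:=\mu$ if $\Phi(\mu)>\lambda$, and
$T\mu:=\mu(\,\cdot\,|B_1^c)$ otherwise. The map $T$ is Borel, since the
evaluations $\mu\mapsto\mu(A)$ at Borel sets generate the Borel
$\sigma$-algebra of $\cM(\cX)$ \cite[Thm.~17.24]{Kechris}. From
\[
\mu(A)-\mu(A|B_1^c)=\mu(B_1)\bigl(\mu(A|B_1)-\mu(A|B_1^c)\bigr)
\]
we get $\sup_A|\mu(A)-T\mu(A)|\le\mu(B_1)<\alpha$. This total variation
distance dominates the Prokhorov distance, so $\pi:=T\pi_0$ is in $\Pi_\alpha$
for either metric. As $L(T\mu)=0$ whenever $\Phi(\mu)\le\lambda$,
\[
\E_\pi[(\Phi-\lambda)L]
=\int_{\{\Phi>\lambda\}}(\Phi-\lambda)L\,\mathrm{d}\pi_0>0 .
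\]
Thus $\E_\pi[L]>0$ and the posterior value of $\pi$ exceeds $\lambda$. \qed

\section{Appendix}

The following classical fact \cite[Thms.~7.9 and~13.7]{Kechris} involves no
measures. We recall its standard proof for completeness.

\begin{lem}\label{lem:baire}
Every non-empty Borel subset of a Polish space $Y$ is a continuous image of
$\N^\N$.
\end{lem}

\begin{proof}
Consider the subsets of $Y$ that are continuous images of (possibly empty)
Polish spaces. They include the open sets and the closed sets, which are
Polish. If $h_j\colon Z_j\to Y$ has range $E_j$ for $j\in\N$, then
$\bigcup_jE_j$ is an image of the disjoint sum of the $Z_j$, and $\bigcap_jE_j$
is an image of the closed set
$\{z\in\prod_jZ_j\mid h_j(z_j)=h_0(z_0)\text{ for all }j\}$. So the sets $E$
for which both $E$ and $E^c$ are such images form a $\sigma$-algebra, and it
contains the Borel sets.

It remains to map $\N^\N$ onto a non-empty complete separable metric space $Z$.
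Starting from $Z_\varnothing:=Z$, write recursively
$Z_s=\bigcup_{n\in\N}Z_{sn}$ for each finite sequence $s$, where the $Z_{sn}$
are non-empty closed sets of diameter at most $2^{-\mathrm{length}(s)}$ and
repetitions are allowed. The map sending $(n_0,n_1,\dots)$ to the unique point
of $\bigcap_jZ_{n_0\cdots n_j}$ is continuous and onto.
\end{proof}

\end{document}
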